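\documentclass{amsart}

\usepackage{amsfonts,amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\tsr}{tsr}
\DeclareMathOperator{\bsr}{bsr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Int}{int}

\begin{document}

\title[Stable ranks of function algebras]
{Stable ranks of function algebras on compacta of prescribed dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a uniform algebra with maximal ideal space $\Phi_A$. Its
topological stable rank $\tsr A$ is the least $n$ for which the
$n$-tuples without common zeros on $\Phi_A$ are dense in $A^n$. For
$A=C(X)$ this number is $[\dim X/2]+1$. We show that in general
neither of $\tsr A$ and $\dim\Phi_A$ bounds the other, which answers
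two questions recorded by Dales and Feinstein. For every $m\ge1$ we
construct an $m$-dimensional polynomially convex compactum
$X\subset\C^{m+1}$ such that the exponentials are dense in $P(X)$.
Next, for every $n\ge 1$ we construct a one-dimensional polynomially
convex compactum $X\subset\C^{2n+1}$ with $\tsr P(X)=n+1$. Finally,
we determine all triples formed by the dimension, the Bass stable
rank and the topological stable rank of a uniform algebra.
\end{abstract}

\maketitle

\section{Introduction}

The influence of the solvability of equations in a function algebra
on the topology of the underlying space is an old subject
\cite{countryman}. Brodskiy, Dydak, Karasev and Kawamura \cite{bdkk}
showed that the existence of roots in $C(X)$ puts no bound on
$\dim X$. In every positive dimension they found a metrizable
compactum on which all functions have approximate $n$-th roots, and a
non-metrizable one on which all functions have exact $n$-th roots.
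Kawamura \cite{kawamura} extended the second result to arbitrary
monic equations.

Logarithms behave differently. If the exponentials are dense in an
algebra, then all elements have approximate roots of all orders, and
moreover the invertible elements are dense. For $C(X)$ the last
property is equivalent to $\dim X\le1$. This is the first case of the
formula $\tsr C(X)=[\dim X/2]+1$, on account of which Rieffel
\cite{rieffel} introduced the topological stable rank as a dimension
for Banach algebras.

It has been unclear to what extent this rank measures dimension for
commutative algebras other than $C(X)$. The Bass stable rank of $A$
is bounded both by $\tsr A$ \cite{rieffel} and by $[\dim\Phi_A/2]+1$
\cite{cl}, but no inequality between the two bounds was known. Dales
and Feinstein \cite{df} list the following problems for a uniform
algebra $A$. If the invertible elements are dense in $A$, must
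$\dim\Phi_A\le1$? More generally, is $\tsr C(\Phi_A)\le\tsr A$?
Conversely, does $\dim\Phi_A\le1$ force the invertible elements to be
dense, and is $\tsr A\le\tsr C(\Phi_A)$? The two inequalities come
from the earlier literature on stable ranks, for which see
\cite{cl,cs}.

There are partial positive results. The inequality
$\tsr C(\Phi_A)\le\tsr A$ holds for approximately regular algebras
\cite{df}. Izzo \cite{izzo1} proved that if the invertible elements
are dense, then $\Phi_A$ contains no locally connected compactum of
dimension at least two with trivial first integral cohomology. On the
other hand, a uniform algebra with dense invertible group can have a
proper Shilov boundary \cite{df}. Dales and Feinstein asked whether
the same is possible with dense exponentials, and whether any uniform
algebra other than $C(X)$ has dense exponentials. An example for the
latter question was given by Izzo \cite{izzo2}.

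In this paper we show that both inequalities fail by an arbitrary
amount, even for finitely generated algebras. For every $m\ge1$ we
construct an $m$-dimensional polynomially convex compactum
$X\subset\C^{m+1}$ such that the exponentials are dense in $P(X)$
(Theorem~\ref{exp}). For $m\ge2$ the Shilov boundary of this algebra
is proper, so the example also answers the first question of Dales
and Feinstein on exponentials. In the other direction, for every
$n\ge1$ we construct a one-dimensional polynomially convex compactum
$X\subset\C^{2n+1}$ with $\tsr P(X)=n+1$ (Theorem~\ref{curve}). The
two constructions settle the comparison problem completely. In
positive dimension, the two known bounds on the Bass stable rank are
the only relations among the three invariants (Theorem~\ref{all}).

\section{Notation, definitions, and outline of the constructions}

A \emph{compactum} is a compact Hausdorff space, and $\dim$ is the
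covering dimension; see \cite{engelking} for the standard sum,
product and mapping theorems. We write $H^*$ for \v Cech cohomology
with rational coefficients and $H^*_c$ for its version with compact
supports. If $W$ is open in a compactum $X$, then
$H^j_c(W)=H^j(X,X\setminus W)$, and this group vanishes for
$j>\dim X$. The Euclidean norm on $\C^m$ is denoted by $|\cdot|$, and
$\mathcal O(\Omega)$ is the algebra of holomorphic functions on
$\Omega$.

All algebras are complex, commutative and unital. Elements of a
uniform algebra $A$ are regarded as functions on $\Phi_A$. For a
compact $X\subset\C^N$, the uniform closure of the polynomials on $X$
is denoted by $P(X)$. Its maximal ideal space is the polynomial hull
of $X$. If $N$ elements generate a uniform algebra $A$ as a Banach
algebra, then they embed $\Phi_A$ in $\C^N$ as a polynomially convex
set $X$, and $A=P(X)$.

A tuple of elements of a Banach algebra $A$ is \emph{unimodular} if
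it has no common zero on $\Phi_A$. The \emph{topological stable rank}
$\tsr A$ is the least $n$ such that the unimodular $n$-tuples are
dense in $A^n$. The \emph{Bass stable rank} $\bsr A$ is the least $n$
such that for every unimodular $(a_1,\dots,a_{n+1})$ some tuple
$(a_1+b_1a_{n+1},\dots,a_n+b_na_{n+1})$ is unimodular. Either rank is
$\infty$ if there is no such $n$. By \cite{rieffel} and \cite{cl},
respectively,
\begin{equation}\label{known}
\bsr A\le\tsr A,\qquad \bsr A\le[\dim\Phi_A/2]+1,
\end{equation}
where $[\,\cdot\,]$ is the integer part and $[\infty/2]=\infty$. By
\cite{vaserstein,rieffel},
\begin{equation}\label{cx}
\bsr C(X)=\tsr C(X)=[\dim X/2]+1.
\end{equation}

We now describe the two constructions. In the Cole construction
\cite[\S19]{stout}, on which \cite{bdkk} is based, one solves
$w^n=g$ by passing to the graph of the multivalued root of $g$. The
dimension survives infinitely many such steps because a finite
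branched covering has a transfer in rational cohomology. We pass
instead to the graph of the multivalued logarithm; for earlier uses
of logarithmic extensions see \cite{dawson,izzo2}. This graph omits
the zeros of $g$ and has infinitely many sheets. So there is no
transfer, and at every step a compact part has to be selected.

We start from $\C^m$, so that all the graphs are Stein manifolds, and
select the compact part by an inequality $\re\psi\ge0$ with $\psi$
holomorphic. The removal of a dense family of hypersurfaces goes back
to Stolzenberg \cite{stolzenberg}; see also \cite{dl,df}. Our
substitute for the transfer is the observation that the discarded set
$\{\re\psi<0\}$ is a Runge domain. By duality, what remains has no
compactly supported cohomology in degrees less than $m$ over any
convex open subset of the unit ball. Vanishing passes to inverse
limits. A nonempty space cannot have this vanishing in all degrees,
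so the limit has dimension at least $m$.

For the second construction we cover a cube in $\C^n$ by small
overlapping boxes, take their disjoint union, and glue them back
together at finitely many points only. Up to the size of the boxes,
the result looks like a graph. However, if there are very many gluing
points, then a bounded holomorphic map on the new space is close to
one defined on the original cube, and so it inherits the zeros that
the degree forces on that map. A similar use of normal families
appears in Cole's counterexample to the corona theorem for Riemann
surfaces \cite[Chapter~4]{gamelin}. Iteration gives a one-dimensional
space on which the coordinate functions cannot be approximated by a
unimodular tuple.

\section{Logarithmic resolutions}\label{log}

Fix $m\ge1$. Let $\Omega$ be a Stein manifold equipped with a locally
biholomorphic map $z\colon\Omega\to\C^m$, and let
$\psi\in\mathcal O(\Omega)$. We call the pair $(\Omega,\psi)$
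\emph{admissible} if the set
$$Y(\Omega,\psi)=\{y\in\Omega : |z(y)|\le1,\ \re\psi(y)\ge0\}$$
is compact. For example, $(\C^m,1)$ is admissible. The first lemma
adjoins one logarithm.

\begin{lem}\label{step}
Let $(\Omega,\psi)$ be admissible, let $y_0\in Y(\Omega,\psi)$ satisfy
$\re\psi(y_0)>0$, and let $g\in\mathcal O(\Omega)$ satisfy
$g(y_0)\ne0$. Then there are $r\in\mathbb R$ and a holomorphic
function $\psi'$ on
$$\Omega'=\{(y,w)\in\Omega\times\C : e^w=g(y),\ \re w<r\}$$
with the following properties.

{\rm (a)} The pair $(\Omega',\psi')$ is admissible, where
$z(y,w)=z(y)$.

{\rm (b)} The projection to $\Omega$ maps $Y(\Omega',\psi')$ into
$Y(\Omega,\psi)$.

{\rm (c)} There is a point $(y_0,w_0)\in\Omega'$ with
$\re\psi'(y_0,w_0)>0$.
\end{lem}

\begin{proof}
Put $Y=Y(\Omega,\psi)$ and $r=1+\log\max_Y|g|$. The set $\Omega'$ is
a closed submanifold of the product of $\Omega$ and a half-plane, so
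it is Stein. Its projection to $\Omega$ is locally biholomorphic.
Choose $w_0$ with $e^{w_0}=g(y_0)$, and define
$$\psi'(y,w)=\psi(y)-\delta\sqrt{r-w}.$$
Here we use the principal square root, and $\delta>0$ is so small that
(c) holds.

For $\re\zeta>0$ we have $\re\sqrt\zeta\ge\sqrt{|\zeta|/2}$. Hence
every $(y,w)\in Y(\Omega',\psi')$ satisfies
$$\re\psi(y)\ge\delta\sqrt{|r-w|/2}>0.$$
This gives (b). It also shows that $|r-w|\le R$, where
$R=2\delta^{-2}(\max_Y\re\psi)^2$. Since $y\in Y$, we have
$\re w=\log|g(y)|\le r-1$. Thus $Y(\Omega',\psi')$ is a closed subset
of the compactum $Y\times\{w: |r-w|\le R,\ \re w\le r-1\}$, and (a)
follows.
\end{proof}

We use the following theorem of Andreotti and Narasimhan \cite{an}.
If $V$ is a Stein manifold of complex dimension $m$ and $V'\subset V$
is a Stein open subset which is Runge in $V$, then the singular
homology groups $H_i(V,V';\mathbb Z)$ vanish for $i>m$.

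\begin{lem}\label{runge}
Let $V$ be a Stein manifold of complex dimension $m$, let
$\psi\in\mathcal O(V)$, and put $Z=\{\re\psi\ge0\}$. Then
$H^j_c(Z)=0$ for $j<m$.
\end{lem}

\begin{proof}
The set $V\setminus Z=\{|e^\psi|<1\}$ contains the
$\mathcal O(V)$-hull of each of its compact subsets. So it is Stein
and Runge in $V$. Since $Z$ is closed in the oriented $2m$-manifold
$V$, duality \cite[Chapter~6, \S9]{spanier} gives
$H^j_c(Z)\cong H_{2m-j}(V,V\setminus Z;\Q)$. The last group is zero
when $2m-j>m$.
\end{proof}

An \emph{admissible sequence} consists of admissible pairs
$(\Omega_k,\psi_k)$, $k\ge0$, and holomorphic maps
$\Omega_{k+1}\to\Omega_k$ which commute with $z$ and send $Y_{k+1}$
into $Y_k$, where $Y_k=Y(\Omega_k,\psi_k)$. Its \emph{limit} is the
compactum $Y=\varprojlim Y_k$. Functions on $\Omega_k$, and in
particular $z$, are regarded also as functions on $Y$ and on the
later terms of the sequence.

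\begin{prop}\label{dimension}
Suppose that the limit $Y$ of an admissible sequence contains a point
at which $z=0$. Then $H^j_c(W)\ne0$ for some open $W\subset Y$ and
some $j\ge m$. In particular, $\dim Y\ge m$.
\end{prop}

\begin{proof}
Let $B$ be the open unit ball of $\C^m$. For an open $U\subset B$,
denote by $Y[U]$ and $Y_k[U]$ the preimages of $U$ under $z$ in $Y$
and $Y_k$. If $U$ is convex, then its preimage in $\Omega_k$ is Stein,
and Lemma~\ref{runge} gives $H^j_c(Y_k[U])=0$ for $j<m$. The compact
pair $(Y,Y\setminus Y[U])$ is the inverse limit of the pairs
$(Y_k,Y_k\setminus Y_k[U])$. By continuity of \v Cech cohomology,
\begin{equation}\label{vanish}
H^j_c(Y[U])=0\qquad\text{for $j<m$ and convex open $U\subset B$}.
\end{equation}

Assume that the conclusion is false. Then \eqref{vanish} holds in all
degrees. Intersections of convex sets are convex, so the
Mayer--Vietoris sequence and induction give $H^*_c(Y[U])=0$ whenever
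$U$ is a finite union of convex open subsets of $B$. Cohomology with
compact supports commutes with increasing unions of open sets.
Therefore $H^*_c(Y[U])=0$ for every open $U\subset B$.

Let $F=\{y\in Y: z(y)=0\}$. The exact sequence
$$H^0_c(Y[B])\longrightarrow H^0(F)\longrightarrow
H^1_c(Y[B\setminus\{0\}])$$
now shows that $H^0(F)=0$. This is impossible, since $F$ is a
nonempty compactum.
\end{proof}

\begin{prop}\label{maximum}
Let $m\ge2$, let $Y$ be the limit of an admissible sequence, and let
$f\in\mathcal O(\Omega_l)$ for some $l$. For every $y\in Y$ there is
$s\in Y$ with $|z(s)|=1$ and $|f(s)|\ge|f(y)|$.
\end{prop}

\begin{proof}
For $k\ge l$ let $y_k$ be the image of $y$ in $Y_k$, and put
$$T_k=\{s\in Y_k: |z(s)|=1,\ |f(s)|\ge|f(y)|\}.$$
The analytic set $\Sigma=\{\psi_k=\psi_k(y_k)\}\subset\Omega_k$ has
dimension at least $m-1\ge1$ at each of its points. Its part
$\Sigma\cap\{|z|\le1\}$ is a closed subset of $Y_k$ and hence is
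compact. A Stein manifold contains no compact analytic set of positive
dimension. So, by the maximum principle, $|f|$ attains its maximum
over this part at a point where $|z|=1$. Thus $T_k\ne\emptyset$. The
compacta $T_k$ form an inverse sequence, and any point of its limit
can be taken as $s$.
\end{proof}

\section{Compacta with dense exponentials in $P(X)$}

The next lemma will be used in both constructions to reduce the
number of generators.

\begin{lem}\label{generators}
Let $A$ be a separable Banach algebra, let $z\in A^m$, and let
$A_0\subset A_1\subset\cdots$ be subalgebras with dense union.
Suppose that nonempty sets $G_k\subset A^l$ satisfy the following
conditions.
\begin{itemize}
\item[(a)] For $h\in G_k$, the closed subalgebra generated by $z$ and
$h$ contains $A_k$.
\item[(b)] $G_k$ is contained in the closure of $G_{k+1}$.
\end{itemize}
Then $A$ is generated by $z$ together with some $h\in A^l$.
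\end{lem}

\begin{proof}
Let $G$ be the closure of $\bigcup_kG_k$. For $a\in\bigcup_k A_k$ and
$\varepsilon>0$, consider the set of those $h\in G$ for which
$\|p(z,h)-a\|<\varepsilon$ for some polynomial $p$. It is open in
$G$. By (a) it contains $G_k$ for all large $k$, and so by (b) it is
dense in $G$. Let $a$ run through a countable dense set and
$\varepsilon$ through the numbers $1/i$, and apply the Baire theorem.
\end{proof}

\begin{thm}\label{exp}
For every $m\ge1$ there is an $m$-dimensional polynomially convex
compactum $X\subset\C^{m+1}$ such that $\{e^a: a\in P(X)\}$ is dense
in $P(X)$. In particular, $\tsr P(X)=1$ and every element of $P(X)$
has approximate $n$-th roots for all $n$. If $m\ge2$, the Shilov
boundary of $P(X)$ is a proper subset of $X$.
\end{thm}

\begin{proof}
Consider polynomials with coefficients in $\Q+i\Q$ in the variables
$z=(z_1,\dots,z_m)$ and $w_1,w_2,\dots$. Arrange them in a sequence
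$f_1,f_2,\dots$ in which each occurs infinitely often and $f_k$
involves only $z,w_1,\dots,w_{k-1}$.

We construct an admissible sequence with $\Omega_k\subset\C^{m+k}$,
together with points $y_k\in\Omega_k$ such that $z(y_k)=0$ and
$\re\psi_k(y_k)>0$. Put $\Omega_0=\C^m$, $\psi_0=1$ and $y_0=0$. Given
$(\Omega_{k-1},\psi_{k-1})$ and $y_{k-1}$, choose $c_k\in\C$ with
$|c_k|<1/k$ and $c_k\ne f_k(y_{k-1})$. Apply Lemma~\ref{step} to
$g_k=f_k-c_k$, and call the new coordinate $w_k$. This gives
$(\Omega_k,\psi_k)$ and a point $y_k$ lying over $y_{k-1}$.

Let $Y$ be the limit, and let $A$ be the uniform algebra on $Y$
generated by $z$ and all the $w_k$. In $A$ we have
\begin{equation}\label{logs}
e^{w_k}=f_k-c_k\qquad(k\ge1).
\end{equation}
The $f_k$ are dense in $A$, each is repeated infinitely often, and
$c_k\to0$. Hence the exponentials are dense in $A$.

(i) \emph{Dimension.} The points $y_k$ define a point of $Y$ at which
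$z=0$. Since $Y$ is a closed subset of $\Phi_A$,
Proposition~\ref{dimension} gives $\dim\Phi_A\ge m$.

For the reverse inequality, apply \eqref{logs} to the polynomials
$z_i-a$ with $a\in\Q+i\Q$. It follows that the compact set
$z_i(\Phi_A)$ is nowhere dense in $\C$, and so has dimension at most
one. Thus $z$ maps the metrizable compactum $\Phi_A$ into a product of
dimension at most $m$. The functions $w_k$ are bounded. So
\eqref{logs} shows, by induction on $k$, that each $w_k$ takes only
finitely many values on any fiber of $z$. As the $w_k$ separate the
points of the fiber, the fiber embeds in a product of finite sets.
The Hurewicz theorem on maps with zero-dimensional fibers gives
$\dim\Phi_A\le m$.

(ii) \emph{Shilov boundary.} Let $m\ge2$. By
Proposition~\ref{maximum} and the density of the polynomials in $A$,
the Shilov boundary lies in $\{|z|=1\}$. But $\Phi_A$ contains a point
at which $z=0$.

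(iii) \emph{Generators.} It remains to show that $A$ has $m+1$
generators. Let $A_k$ be the closed subalgebra generated by
$z,w_1,\dots,w_k$. Let $G_k\subset A$ be the set of those polynomials
$h$ in these elements for which $z$ and $h$ generate $A_k$. Then
$0\in G_0$. By Lemma~\ref{generators}, it is enough to prove that
\begin{equation}\label{perturb}
h\in G_k\ \Longrightarrow\ h+\varepsilon w_{k+1}\in G_{k+1}
\quad\text{for all small }\varepsilon>0.
\end{equation}

The maximal ideal space $L$ of $A_k$ is the polynomial hull of the
projection of $Y$ to $\C^{m+k}$. It lies in the submanifold
$M\subset\C^{m+k}$ defined by the first $k$ equations \eqref{logs},
and $z\colon M\to\C^m$ is locally biholomorphic. Hence the map
$$\Theta\colon M\times\C\to\C^{m+1},\qquad
\Theta(y,\tau)=(z(y),h(y)+\tau),$$
is locally biholomorphic as well. Since $z$ and $h$ generate $A_k$,
the map $\Theta$ is injective on $L\times\{0\}$, and
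$L'=\Theta(L\times\{0\})$ is polynomially convex. By compactness,
$\Theta$ is injective on an open neighborhood $W$ of $L\times\{0\}$.
Define a holomorphic function $F$ on $\Theta(W)$ by
$F(\Theta(y,\tau))=\tau$ for $(y,\tau)\in W$.

Choose a polynomially convex compact neighborhood
$L''\subset\Theta(W)$ of $L'$. By the Oka--Weil theorem, $F$ is a
uniform limit of polynomials on $L''$. For small $\varepsilon>0$ the
map $(z,w_1,\dots,w_k,\varepsilon w_{k+1})$ sends $Y$ into
$W\cap\Theta^{-1}(L'')$, and then
$$F(z,h+\varepsilon w_{k+1})=\varepsilon w_{k+1}\qquad\text{on }Y.$$
So the closed algebra generated by $z$ and $h+\varepsilon w_{k+1}$
contains $w_{k+1}$. It therefore contains $h$, and hence $A_k$. This
proves \eqref{perturb}.

We take for $X$ the image of $\Phi_A$ under the $m+1$ generators.
\end{proof}

The number of generators in Theorem~\ref{exp} could be lowered by at
most one. Indeed, suppose that $\tsr A=1$. By the Baire theorem, the
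elements whose spectrum misses $\Q+i\Q$ are dense in $A$. If $A$ has
$N$ generators, then approximating them by such elements gives maps
of $\Phi_A$, with arbitrarily small fibers, into products of $N$
compacta of dimension at most one. Hence $\dim\Phi_A\le N$.

Without metrizability we can have exact roots, as in
\cite[Theorem~6.2]{bdkk}, while the invertible elements remain dense.
For $m\ge2$ this cannot happen in an algebra of the form $C(X)$.

\begin{cor}
For every $m\ge1$ there is a uniform algebra $A$ with $\dim\Phi_A=m$
and $\tsr A=1$ in which every element has an $n$-th root for every
$n$.
\end{cor}

\begin{proof}
Let $A_0=P(X)$ and $X_0=X$ be given by Theorem~\ref{exp}. Choose
integers $n(\alpha)\ge2$, $\alpha<\omega_1$, so that every $n\ge 2$
occurs cofinally. Put
$$X_{\alpha+1}=\{(x,(t_f)_{f\in A_\alpha})\in
X_\alpha\times\C^{A_\alpha}:
t_f^{\,n(\alpha)}=f(x)\text{ for all }f\in A_\alpha\},$$
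and let $A_{\alpha+1}$ be the uniform algebra on $X_{\alpha+1}$
generated by $A_\alpha$ and the coordinates $t_f$. At limit ordinals
take the inverse limit of the spaces and the closure of the union of
the algebras. All projections are onto, and by induction
$\Phi_{A_\alpha}=X_\alpha$. The union $A=\bigcup_{\alpha<\omega_1}
A_\alpha$ is complete, since any sequence in it lies in one
$A_\alpha$. Clearly its elements have roots of all orders.

Integral extensions preserve the density of the invertible elements.
This is due to Dawson and Feinstein \cite{dawf}, and we recall the
argument. Suppose that $\tsr A_\alpha=1$ and that $b\in A_{\alpha+1}$
is a root of a monic polynomial $p$ of degree $N$ over $A_\alpha$. If
$p^{(j+1)}(a)$ is invertible, then the map $p^{(j)}\colon A_\alpha\to
A_\alpha$ is open near $a$ by the inverse function theorem. So a
small change of $a$ makes $p^{(j)}(a)$ invertible. Starting from $a=0$
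and $p^{(N)}=N!$, we obtain an arbitrarily small $a$ with $p(a)$
invertible. Since $b-a$ divides $p(a)$, it is invertible too. Such
elements $b$ are dense in $A_{\alpha+1}$, and transfinite induction
gives $\tsr A=1$.

The projections $X_{\alpha+1}\to X_\alpha$ have zero-dimensional
fibers, so $\dim\Phi_A\le m$ (see \cite[Proposition~3.1]{bdkk}).
Proposition~\ref{dimension} provides a compact pair in $X_0$ with
nonzero rational cohomology in some degree $j\ge m$. Adjoining one
root replaces a compact pair by a pair with an action of a finite
cyclic group, whose orbit pair is the original one. By the transfer
\cite[II.19]{bredon}, this is injective on rational cohomology. By
continuity, as in \cite[Proposition~3.5]{bdkk}, the preimage of our
pair in $\Phi_A$ has nonzero cohomology in degree $j$. Hence
$\dim\Phi_A\ge m$.
\end{proof}

\section{One-dimensional compacta with $P(X)$ of large stable rank}

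Fix $n\ge1$. A \emph{box} is a product of $2n$ nondegenerate compact
intervals in $\mathbb R^{2n}=\C^n$. A \emph{nodal complex} $K$
consists of a finite indexed family of boxes $Q_i$ and a finite set
of \emph{nodes}. A node is a pair of distinct indices $\{i,j\}$
together with a point $p\in\Int Q_i\cap\Int Q_j$. We require that
different nodes have different points. The compactum $|K|$ is obtained
from the disjoint union of the boxes by identifying, for each node,
the copies of $p$ in $Q_i$ and $Q_j$. The inclusions of the boxes
define a map $z\colon|K|\to\C^n$.

A family of functions $f=(f_i)$ is \emph{compatible} if
$f_i(p)=f_j(p)$ for every node. We denote by $R(K)$, $P(K)$ and
$\mathcal O(K)$ the algebras of compatible families in which $f_i$ is,
respectively, a polynomial, an element of $P(Q_i)$, and a holomorphic
function on $\Int Q_i$. By polynomial interpolation, $R(K)$ is dense
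in $P(K)$. We write $e_i$ for the family with $i$-th entry $1$ and all
other entries $0$; it need not be compatible.

\begin{lem}\label{nodal}
Let $K$ be a nodal complex.

{\rm (a)} $P(K)$ is a uniform algebra with maximal ideal space $|K|$.

{\rm (b)} The tuples $h\in R(K)^{n+1}$ such that $z$ and $h$ generate
the algebra $R(K)$ are dense in $R(K)^{n+1}$.
\end{lem}

\begin{proof}
For $p\in\C^n$ choose a polynomial $q$ which equals $1$ at $p$ and
vanishes at all points of nodes other than $p$. We can take
$\deg q\le\nu$, where $\nu$ is the number of nodes. Put
$u_{i,p}=q(e_i+e_l)$ if $p$ is the point of a node $\{i,l\}$, and
$u_{i,p}=qe_i$ otherwise. In both cases $u_{i,p}\in R(K)$.

(a) The functions $z$ and $u_{i,p}$ separate the points of $|K|$. Let
$a\in\bigoplus_iP(Q_i)$, and let $r$ be a nonconstant monic
polynomial over $\C$ which vanishes at all values taken by the entries
of $a$ at the nodes. Then $r(a)\in P(K)$. So $\bigoplus_iP(Q_i)$ is
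integral over $P(K)$, and by the lying-over theorem every character of
$P(K)$ extends to it. Boxes are polynomially convex, so the extension
is evaluation at a point of a box.

(b) Let $E\subset R(K)^{n+1}$ be the finite-dimensional space of
tuples whose entries have degree at most $D$, where $D\ge\nu+1$. It is
enough to show that almost every $h\in E$ has the required property.
Write $h=(h_i)$ with $h_i\colon\C^n\to\C^{n+1}$. For $i\ne j$ let
$N_{ij}$ be the set of points of the nodes joining $i$ and $j$.

If $p\notin N_{ij}$, the linear map $h\mapsto h_i(p)-h_j(p)$ from $E$
to $\C^{n+1}$ is onto, as the tuples $u_{i,p}v$, $v\in\C^{n+1}$, show.
Thus the pairs $(p,h)$ with $p\notin N_{ij}$ and $h_i(p)=h_j(p)$ form
a manifold of complex dimension $\dim E-1$, whose projection to $E$
has measure zero. If $p\in N_{ij}$, the tuples $\lambda qe_i$, with
$\lambda\colon\C^n\to\C^{n+1}$ affine and $\lambda(p)=0$, show that
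the differential of $h_i-h_j$ at $p$ can be prescribed arbitrarily.

So for almost every $h\in E$ and all $i\ne j$, the map $h_i-h_j$
vanishes exactly on $N_{ij}$ and has injective differential there.
Localizing at the maximal ideals of $\C[z]$, we see that its
components generate the ideal $J_{ij}$ of all polynomials vanishing on
$N_{ij}$.

Let $R$ be the algebra generated by $z$ and such an $h$, and fix $i$.
For $j\ne i$, each component of $h-h_j(z)$ belongs to $R$. Its $j$-th
entry is zero, and its $i$-th entry is the corresponding component of
$h_i-h_j$. Taking products over all $j\ne i$, we find that $fe_i\in R$
for every $f\in\prod_{j\ne i}J_{ij}$. The sets $N_{ij}$ are disjoint,
so this product of ideals equals their intersection. Hence $R$
contains every family of polynomials which vanishes at all nodes.
Since different nodes have different points, any element of $R(K)$
differs from such a family by a polynomial in $z$. Thus $R=R(K)$.
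\end{proof}

We say that $K$ \emph{forces zeros} if for every
$g=(g_i)\in\mathcal O(K)^n$ with $|g-z|\le1/2$ everywhere, some
$g_i\colon\Int Q_i\to\C^n$ has an isolated zero. We use two standard
facts: a holomorphic map between $n$-dimensional domains has positive
local degree at an isolated zero, and a compact analytic subset of a
ball is finite.

The complex $K_0$ consisting of the single box $[-1,1]^{2n}$ forces
zeros. Indeed, if $|g-z|\le1/2$, then $g$ has degree one on the sphere
$|z|=3/4$. So its zero set inside this sphere is nonempty, compact and
analytic.

\begin{lem}\label{refine}
Suppose that $K$ forces zeros, and let $\varepsilon>0$. Then there are
a nodal complex $K'$ which forces zeros and a continuous surjection
$|K'|\to|K|$ such that every box of $K'$ has diameter less than
$\varepsilon$ and is mapped by inclusion into a box of $K$.
\end{lem}

\begin{proof}
Write each $Q_i$ as a finite union of boxes $Q_{i\alpha}$ of diameter
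less than $\varepsilon$ whose interiors cover $\Int Q_i$. These will
be the boxes of $K'$. For each node of $K$, with indices $\{i,j\}$ and
point $p$, choose $Q_{i\alpha}$ and $Q_{j\beta}$ containing $p$ in
their interiors, and join them by a node at $p$. Call these the old
nodes.

For each $i$ and each pair $\alpha\ne\beta$ such that
$\Int Q_{i\alpha}\cap\Int Q_{i\beta}$ is nonempty, choose a dense
sequence in this open set. We can arrange that all the chosen points
are different from each other and from the points of the old nodes.
Let $K^\nu$ be the complex which has the old nodes and, in addition,
joins $Q_{i\alpha}$ to $Q_{i\beta}$ at the first $\nu$ points of the
corresponding sequence. The inclusions $Q_{i\alpha}\subset Q_i$ induce
a continuous surjection $|K^\nu|\to|K|$. We claim that some $K^\nu$
forces zeros.

If not, there are $g^\nu\in\mathcal O(K^\nu)^n$ which satisfy
$|g^\nu-z|\le1/2$ and have no isolated zeros. By Montel's theorem we
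may pass to a subsequence along which every $g^\nu_{i\alpha}$
converges locally uniformly on $\Int Q_{i\alpha}$ to a holomorphic map
$g_{i\alpha}$. The maps $g_{i\alpha}$ and $g_{i\beta}$ agree on a
dense subset of their common domain, and hence on all of it. So they
define holomorphic maps $g_i$ on $\Int Q_i$. The old nodes ensure that
$g=(g_i)$ is compatible, and clearly $|g-z|\le1/2$.

Since $K$ forces zeros, some $g_i$ has an isolated zero $p$. Choose
$\alpha$ and a closed ball $D\subset\Int Q_{i\alpha}$ centered at $p$
which contains no other zero of $g_i$. For large $\nu$ in the
subsequence, $g^\nu_{i\alpha}$ has no zero on $\partial D$ and has the
same positive degree there as $g_i$. Its zero set in $\Int D$ is
therefore nonempty, compact and analytic, and so consists of isolated
points. This is a contradiction.
\end{proof}

\begin{thm}\label{curve}
For every $n\ge1$ there is a one-dimensional polynomially convex
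compactum $X\subset\C^{2n+1}$ with $\tsr P(X)=n+1$.
\end{thm}

\begin{proof}
Start with $K_0$ and apply Lemma~\ref{refine} repeatedly. We obtain
nodal complexes $K_k$ which force zeros and surjections
$|K_{k+1}|\to|K_k|$, where for $k\ge1$ the boxes of $K_k$ have
diameter less than $1/k$. Put $Y=\varprojlim|K_k|$. Composition with
the projections embeds each $P(K_k)$ isometrically in $C(Y)$ and takes
$R(K_k)$ into $R(K_{k+1})$. Let $A$ be the closure of
$\bigcup_kR(K_k)$ in $C(Y)$. By Lemma~\ref{nodal}(a),
$\Phi_A=\varprojlim|K_k|=Y$.

(i) \emph{Stable rank.} Suppose that $z\in A^n$ is a limit of
unimodular tuples. Unimodularity is an open condition. So for some $k$
there is $g\in R(K_k)^n$ which has no zero on $Y$ and satisfies
$|g-z|\le1/2$ there. Since $Y\to|K_k|$ is onto, the same holds on
$|K_k|$. This is impossible, because $K_k$ forces zeros. Hence
$\tsr A>n$.

On the other hand, the range of any $g\in R(K_k)^{n+1}$ lies in a
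finite union of polynomial images of $\C^n$, and so has measure zero
in $\C^{n+1}$. Thus $g-c$ is unimodular for suitable arbitrarily small
$c\in\C^{n+1}$. Hence $\tsr A=n+1$.

(ii) \emph{Dimension.} Any open cover of $Y$ is refined by the
preimage of an open cover $\mathcal V$ of some $|K_l|$. Apply the
Lebesgue number lemma in each box of $K_l$. It shows that, for large
$k$, every box of $K_k$ is mapped into a member of $\mathcal V$.

Cover $|K_k|$ by two families of open sets. The first consists of the
boxes, each with its own nodes deleted. The second consists of
disjoint neighborhoods of the nodes, so small that each is mapped into
a member of $\mathcal V$. The sets within each family are pairwise
disjoint. Their preimages in $Y$ form a refinement of the given cover
in which each point lies in at most two sets. So $\dim Y\le1$.

If $Y$ were zero-dimensional, the Shilov idempotent theorem would give
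$A=C(Y)$, and then $\tsr A=1$. Hence $\dim Y=1$.

(iii) \emph{Generators.} Let $G_k$ be the set of $h\in R(K_k)^{n+1}$
such that $z$ and $h$ generate $R(K_k)$. By Lemma~\ref{nodal}(b),
these sets satisfy the hypotheses of Lemma~\ref{generators} with
$A_k=R(K_k)$. So $A$ has $2n+1$ generators, and we take for $X$ the
image of $Y$ under them.
\end{proof}

The case $n=1$ gives a polynomially convex compactum $X\subset\C^3$
such that the invertible elements are dense in $C(X)$ but not in
$P(X)$. By \eqref{known}, all the algebras of Theorem~\ref{curve} have
Bass stable rank one.

\section{Characterization}

The maximal ideal space of a finite direct sum of uniform algebras is
the disjoint union of those of the summands, and a tuple is unimodular
exactly when it is so in every summand. Hence each of $\dim\Phi_A$,
$\bsr A$ and $\tsr A$ is the maximum of its values on the summands.

For an infinite sequence of uniform algebras $A_j$, let $\sum_jA_j$ be
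the uniform algebra of sequences $(a_j)$, $a_j\in A_j$, such that
$\|a_j-\lambda\|\to0$ for some $\lambda\in\C$.

\begin{lem}\label{sum}
If the $A_j$ are separable and $A=\sum_jA_j$, then $A$ is separable,
$\dim\Phi_A=\sup_j\dim\Phi_{A_j}$, and $\tsr A=\sup_j\tsr A_j$.
\end{lem}

\begin{proof}
The subalgebras $A_1\oplus\dots\oplus A_j\oplus\C$ of eventually
constant sequences have dense union. This gives separability and the
inequality $\tsr A\le\sup_j\tsr A_j$. The reverse inequality holds
because each $A_j$ is a direct summand of $A$. Finally, $\Phi_A$ is
the one-point compactification of the disjoint union of the
$\Phi_{A_j}$, and the countable sum theorem gives its dimension.
\end{proof}

A uniform algebra with $\dim\Phi_A=0$ equals $C(\Phi_A)$, and both of
its ranks are $1$. The following theorem covers all other dimensions.

\begin{thm}\label{all}
For $d,b,t\in\{1,2,\dots,\infty\}$ the following conditions are
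equivalent.
\begin{itemize}
\item[(a)] There is a commutative unital Banach algebra $A$ with
$\dim\Phi_A=d$, $\bsr A=b$ and $\tsr A=t$.
\item[(b)] There is a separable uniform algebra with these invariants.
\item[(c)] $b\le t$ and $b\le[d/2]+1$.
\end{itemize}
If these conditions hold and $d$ and $t$ are finite, the algebra can
be taken to be $P(X)$ for a polynomially convex compactum $X$ in some
$\C^N$.
\end{thm}

\begin{proof}
The implication ${\rm (b)}\Rightarrow{\rm (a)}$ is trivial, and
${\rm (a)}\Rightarrow{\rm (c)}$ is \eqref{known}.

Assume (c). We use three separable uniform algebras, and list their
invariants in the order $(\dim,\bsr,\tsr)$.

Let $A'$ be the algebra of Theorem~\ref{exp} with $m=d$. If
$d=\infty$, take the sum of these algebras over all $m$. By
Lemma~\ref{sum} and \eqref{known}, the invariants of $A'$ are
$(d,1,1)$.

Let $A''$ be $C([0,1])$ if $t=1$, and the algebra of
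Theorem~\ref{curve} with $n=t-1$ if $1<t<\infty$. If $t=\infty$, take
the sum of these algebras over all $n$. By Lemma~\ref{sum} and
\eqref{known}, the invariants of $A''$ are $(1,1,t)$.

Let $A'''=C([0,1]^{2b-2})$, where the cube is the Hilbert cube if
$b=\infty$. By \eqref{cx}, its invariants are $(2b-2,b,b)$.

Condition (c) says that $2b-2\le d$ and $b\le t$. Therefore
$A'\oplus A''\oplus A'''$ has invariants $(d,b,t)$. If $d$ and $t$ are
finite, then all three summands are finitely generated, and so is
their direct sum.
\end{proof}

\end{document}
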